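\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
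\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pat}[1]{\langle #1\rangle}
\newcommand{\defn}{\emph}

\begin{document}

\title{Generalised de Bruijn cycles exist over all large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a set $I$ of $r$ integers, a $q$-ary $I$-cycle is a cyclic sequence of length $q^r$ in which every $q$-ary word of length $r$ can be read on some translate of $I$. When $I$ is an interval, these are the classical de Bruijn cycles. In 2004, Cooper and Graham asked which sets $I$ admit such a cycle, and they gave the answer for $r=2$. We show that every finite set $I$ does, as soon as $q$ is large enough in terms of $I$. In fact, one sequence works simultaneously for all $r$-sets of bounded diameter: for fixed $r\le w$ and every large $q$, there is a cyclic $q$-ary sequence of length $q^r$ in which any two windows of length $w$ agree in fewer than $r$ places. In particular, robust positioning sequences with a fixed window length attain the Singleton bound exactly over every large alphabet.

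The proof groups words according to the set of letters they use, and shows that each group can be absorbed on its own. Together with a nibble argument, this distributes all words among many cyclic sequences. We merge these into one by a rerouting operation which preserves the words seen through all the index sets at the same time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \defn{de Bruijn cycle} of order $r$ over the alphabet $[q]=\{1,\dots,q\}$ is a cyclic sequence of length $q^r$ in which every word of length $r$ appears exactly once on $r$ consecutive positions. For example, the nine consecutive pairs of the cyclic sequence
\[1\,1\,2\,2\,3\,3\,1\,3\,2\]
are all different. Such cycles exist for all $q$ and $r$, because they correspond to the Euler tours of a connected regular digraph whose vertices are the words of length $r-1$ (see~\cite{dB46,CDG92}).

This argument depends on the $r$ positions being consecutive. Cooper and Graham~\cite{CG04} studied what happens when they are not. For a set $I=\{i_1<\dots<i_r\}$ of integers, a \defn{$q$-ary $I$-cycle} is a map $C\colon\bZ_{q^r}\to[q]$ such that every word in $[q]^r$ equals $(C(t+i_1),\dots,C(t+i_r))$ for some (and hence exactly one) $t$. If such a map exists, then $I$ is called \defn{$q$-valid}. Validity is no longer automatic: for instance, $\{0,1,3\}$ is not $2$-valid. The main question left open in~\cite{CG04} is the following.

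\begin{problem}\label{prob:CG}
Which sets $I$ are $q$-valid?
\end{problem}

Cooper and Graham solved the problem for $|I|=2$ and for several families of arithmetic progressions, and they listed many invalid sets for small alphabets. When $q$ is a prime power, they showed that linear recurrences often give a cycle of length $q^r-1$ which misses only the all-zero word. For general $I$, they constructed a cyclic sequence of length $O(q^r\log r)$ containing every word at least once, and asked for better bounds on this length. Further constructions and further invalid sets were found by Alhakim, Butler and Graham~\cite{ABG14}, who call $I$ a \defn{comb}.

In this paper, we settle Problem~\ref{prob:CG} for every fixed set and all large alphabets. There turns out to be no obstruction, whatever the arithmetic of $I$ and $q$.

\begin{theorem}\label{thm:comb}
Every non-empty finite set $I\subseteq\bZ$ is $q$-valid for all sufficiently large $q$.
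\end{theorem}

In particular, the shortest cyclic sequence containing every word on a translate of $I$ has length exactly $q^r$ in this range. The threshold for $q$ has to depend on $I$ and not only on $|I|$, since the progression with $r$ terms and difference $q^r/r$ is invalid whenever $r\ge2$ divides $q$~\cite{CG04}. We do not classify the invalid sets for a given $q$; see Section~\ref{sec:conclusion}.

Theorem~\ref{thm:comb} is a special case of our main result, which deals with many sets at once.

\begin{theorem}\label{thm:main}
Fix integers $w\ge r\ge1$. For every sufficiently large $q$, there is a map $C\colon\bZ_{q^r}\to[q]$ which is an $I$-cycle simultaneously for all $r$-sets $I\subseteq\{0,\dots,w-1\}$.
\end{theorem}

Equivalently, the $q^r$ windows of length $w$ in $C$ have pairwise Hamming distance at least $w-r+1$. Sequences whose windows are far apart are known as \defn{robust positioning sequences}, since a corrupted window still reveals its location. Efficient constructions were given by Berkowitz and Kopparty~\cite{BK16} and by Chee, Dao, Kiah, Ling and Wei~\cite{CDKLW20}. The Singleton bound for codes limits the number of windows, and Theorem~\ref{thm:main} shows that it is attained.

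\begin{cor}\label{cor:singleton}
Fix $w\ge d\ge1$. For every sufficiently large $q$, the maximum length of a cyclic $q$-ary sequence whose windows of length $w$ have pairwise Hamming distance at least $d$ is exactly $q^{w-d+1}$.
\end{cor}

The windows in Theorem~\ref{thm:main} are the rows of an orthogonal array of strength $r$ and index one with $w$ columns. The existence of such arrays for all large $q$ goes back to Chowla, Erd\H{o}s and Straus~\cite{CES60} for $r=2$ and to Blanchard in general (see~\cite{Bla95,Kee18}). We do not assume these results, and Theorem~\ref{thm:main} strengthens them by making the rows consecutive shifts of a single sequence. Our proof also works if only the words without repeated letters are to be listed (see Theorem~\ref{thm:general}). Over large alphabets, this extends Jackson's universal cycles for $r$-permutations~\cite{Jac93} to arbitrary combs.

\paragraph{Plan of the paper.} After the outline below, Section~\ref{sec:prelims} sets up our notation and probabilistic tools. Sections~\ref{sec:absorbers} and~\ref{sec:merging} construct the two gadgets of bounded size on which the proof rests. In Section~\ref{sec:covering}, we embed these gadgets and deduce Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains some open problems.

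\subsection{Proof outline}\label{subsec:outline}

Call a word together with the comb through which it is read a \defn{pattern}. We need one cyclic sequence containing every pattern exactly once. It is natural to distribute the patterns among many short cyclic sequences first and to merge these afterwards. Glock, Joos, K\"uhn and Osthus~\cite{GJKO20} used such a strategy to prove the conjecture of Chung, Diaconis and Graham~\cite{CDG92} on universal cycles for subsets. In our setting, both steps meet a difficulty.

The first difficulty is that the patterns of a cyclic sequence satisfy many linear equations, which generalise the equality of in-degrees and out-degrees in an Eulerian digraph. We avoid keeping track of them as follows. For a set $e$ of at most $r$ letters, we treat all patterns whose set of letters is $e$ as one group. By symmetry, each group satisfies the equations by itself. In Section~\ref{sec:absorbers}, we show that each group even has an absorber: a bounded collection of other groups which can be split into cyclic sequences both with and without it. We begin with a solution that has integer coefficients, in the spirit of Graver and Jurkat~\cite{GJ73} and Wilson~\cite{Wil73}. We remove multiplicities by adapting the splitting and elimination steps of Keevash's clique exchange method~\cite{Kee14} (see also~\cite{DKP24}). We then complete the patterns used to whole groups by a variant of the linear-algebraic constructions of Wilson~\cite{Wil75} and Blanchard~\cite{Bla95} for reducing the index of a design.

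The second difficulty concerns merging. Two cyclic sequences can be spliced at a common subword of length $w-1$. However, for $w>r$ such a subword would contain a repeated pattern, so it never exists. Instead, we consider a bounded number of parallel stretches which together contain all patterns in the blow-up of one word. We call this a \defn{cable}. In Section~\ref{sec:merging}, we show that the interior of a long cable can be rewritten so that its ends are joined according to any prescribed permutation, without any change in the set of patterns. From this, we build a \defn{connector}, which consists of whole groups and merges two given cyclic sequences with itself into one.

With these gadgets, what remains is a packing problem for sets of letters with no divisibility conditions. We cover the sets of size $1,\dots,r$ in turn. For each size, we follow a scheme familiar from design theory~\cite{DP24,GKLO23,Kee14}. We set aside a random reservoir with absorbers for its members, cover almost everything else by a nibble, and use the reservoir to cover the leftover and to connect all the pieces.

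\section{Preliminaries}\label{sec:prelims}

Theorem~\ref{thm:main} is trivial for $r=1$, so we fix $w\ge r\ge2$ throughout. All constants may depend on $r$ and $w$.

\medskip\noindent
\textbf{General notation.} We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$, and $a=b\pm c$ to mean that $|a-b|\le c$. Asymptotic notation refers to $q\to\infty$.

\medskip\noindent
\textbf{Words.} We work with an infinite supply of \defn{letters} which includes $[q]$. A letter is \defn{new} if it has not been used earlier in the construction at hand, and $V(\cdot)$ denotes the set of letters used by an object. A \defn{word} is a finite sequence of letters, and a \defn{cyclic word} of length $m$ is a map from $\bZ_m$ to the letters. We always require that $m\ge2w$. Subwords occupy consecutive positions. The \defn{deficiency} of a map from a finite set to the letters is the size of its domain minus the size of its image. A map of deficiency $0$ is \defn{rainbow}.

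A set of positions is \defn{close} if it lies within $w$ consecutive positions. Since $m\ge2w$, every non-empty close subset of $\bZ_m$ can be written uniquely as $t+J$ with $0\in J\subseteq\{0,\dots,w-1\}$. In particular, no non-zero rotation preserves it.

\medskip\noindent
\textbf{Patterns.} A \defn{shape} is an $r$-set $I$ with $0\in I\subseteq\{0,\dots,w-1\}$. A \defn{pattern} is a map $x$ from a shape to the letters. Its \defn{support} is $V(x)$ and its \defn{rank} is $|V(x)|$. Let $\Pi$ be the free abelian group generated by all patterns. For $D\in\Pi$, let $D_j$ be the part of $D$ consisting of the patterns of rank $j$. Each close $r$-set $t+I$ of positions in a word or cyclic word $C$ gives the pattern $i\mapsto C(t+i)$ on $I$. We denote the sum of these patterns by $\pat{C}\in\Pi$. For a set $e$ of letters, $\pat{e}$ denotes the sum of all patterns with support exactly $e$. Both notations extend additively to collections.

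\medskip\noindent
\textbf{Families.} A \defn{$j$-family} is a finite family of sets of letters whose sizes are between $j$ and $r$. A \defn{family} is a $1$-family, and a \defn{$j$-graph} is a family of $j$-sets. A \defn{tour} of a family $\cF$ is a cyclic word $C$ with $\pat{C}=\pat{\cF}$. We write $\cF_{\ge j}$ for the members of $\cF$ of size at least $j$, and we set
\[\Delta(\cF):=\max_S\,|\{x\notin S: S\cup\{x\}\in\cF\}|,\]
where $S$ ranges over all sets of letters, including the empty set. If $\cF$ is a family on $[q]$ with $\Delta(\cF)\le\theta q$ and $m\ge1$, then every set $S$ lies in at most $\theta q^m$ members of size $|S|+m$.

\paragraph{Concentration inequalities.} We need two standard bounds.

\begin{lemma}\label{lem:chernoff}
\begin{enumerate}[label=\upshape{(\roman*)}]
\item If $X$ is a sum of independent Bernoulli variables, then $\mathbb P[X\le\mathbb E[X]/2]\le\exp(-\mathbb E[X]/8)$.
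\item Let $X_1,\dots,X_N\in[0,K]$ be revealed one after another. Suppose that the expectation of $X_i$ given the past is always at most a constant $\mu_i$, and that $\sum_i\mu_i\le\mu$. Then $\mathbb P[\sum_iX_i\ge3\mu]\le\exp(-\mu/K)$.
\end{enumerate}
\end{lemma}

Part~(i) is the Chernoff bound, see~\cite[Chapter~2]{JLR00}. Part~(ii) follows from Markov's inequality applied to $\exp(\sum_iX_i/K)$, since $\exp(x)\le1+2x$ on $[0,1]$.

\paragraph{Matchings in hypergraphs.} Apart from these bounds, the only outside result we use is the following theorem of Ehard, Glock and Joos. A \defn{weight function} on a hypergraph $H$ is a map $\omega\colon E(H)\to\mathbb R_{\ge0}$, extended additively to sets of edges.

\begin{theorem}[{\cite[Theorem~1.2]{EGJ20}}]\label{thm:EGJ}
Let $\delta\in(0,1)$, $k\ge2$ and $\eps=\delta/(50k^2)$, and let $d$ be sufficiently large. Let $H$ be a $k$-uniform hypergraph with maximum degree at most $d$, maximum codegree at most $d^{1-\delta}$ and at most $\exp(d^{\eps^2})$ edges. Given at most $\exp(d^{\eps^2})$ weight functions $\omega$ which satisfy $\omega(E(H))\ge d^{1+\delta}\max_e\omega(e)$, there is a matching $\cM$ in $H$ such that $\omega(\cM)=(1\pm d^{-\eps})\,\omega(E(H))/d$ for each of them.
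\end{theorem}

\paragraph{Random greedy embeddings.} Fix $j\in[r]$ and an integer $K\ge r$. A $j$-family $\cG$ on $[q]$ is \defn{$c$-rich} if, for every $Z\subseteq[q]$ with $|Z|\le K$, there are at least $cq$ letters $x\in[q]\setminus Z$ such that $S\cup\{x\}\in\cG$ for all $S\subseteq Z$ with $j-1\le|S|\le r-1$. Note that deleting a family $\cF$ with $\Delta(\cF)\le\theta q$ from a $c$-rich family leaves a $(c-2^K\theta)$-rich one.

A \defn{rooted family} is a non-empty $j$-family $\cF$ together with a set $R\subseteq[q]$, such that $|V(\cF)\cup R|\le K$ and no member of $\cF$ is contained in $R$. The letters in $V(\cF)\setminus R$ are \defn{free}. A \defn{copy} of $\cF$ is its image under an injection $V(\cF)\cup R\to[q]$ fixing $R$ pointwise. A sequence $(\cF_i,R_i)_{i\in[N]}$ of rooted families is \defn{$\theta$-spread} if, for all $S\subseteq[q]$ and $m\ge1$, there are at most $\theta q^m$ pairs $(i,f)$ with $f\in\cF_i$, $f\cap R_i=S$ and $|f\setminus R_i|=m$.

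\begin{lemma}\label{lem:greedy}
Let $1/q\ll\theta\ll c,1/K$. Let $\cG$ be $c$-rich and let $(\cF_i,R_i)_{i\in[N]}$ be $\theta$-spread. Then $\cG$ contains pairwise disjoint copies $\cF_1',\dots,\cF_N'$ of $\cF_1,\dots,\cF_N$ with $\Delta(\bigcup_i\cF_i')\le\theta^{1/2}q$. Moreover, each $(r-1)$-set lies in the image of the free letters of $\cF_i$ for at most $\theta^{1/2}q$ indices $i$.
\end{lemma}

Here and below, disjoint families have no common member, but they may share letters.

\begin{proof}
We embed the families in order, and abort if the union $\cF'$ of the completed copies ever has $\Delta(\cF')>\theta^{1/2}q$. As long as this does not happen, $\cG\setminus\cF'$ is $(c/2)$-rich. We embed the free letters of $\cF_i$ one at a time. Each image is chosen uniformly among the at least $cq/2$ letters given by the richness of $\cG\setminus\cF'$, where $Z$ consists of $R_i$ and the images already chosen for $\cF_i$. Every member of $\cF_i$ contains a free letter, so this yields a copy in $\cG\setminus\cF'$.

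Given the earlier copies, $m$ specified free letters are mapped onto a specified $m$-set with probability at most $m!\,(2/(cq))^m$. Fix $e\subseteq[q]$. If $f\in\cF_i$ is mapped to $e$, then $S=f\cap R_i$ is a proper subset of $e$ and $|f\setminus R_i|=|e\setminus S|$. By spreadness, our bounds on the conditional probabilities of $e\in\cF_i'$ therefore sum over $i$ to at most $2^rr!\,(2/c)^r\theta$. Hence, for a fixed set $S$, the corresponding bounds on the expected number of members of the form $S\cup\{x\}$ sum to at most $\theta^{1/2}q/3$.

Spreadness also gives $N\le r^2\theta q^r$. So the bounds on the conditional probabilities that a fixed $(r-1)$-set lies in the image of the free letters sum to at most $N(2K/(cq))^{r-1}\le\theta^{1/2}q/3$. Each copy contributes at most $K$ to each of these $O(q^{r-1})$ counts. By Lemma~\ref{lem:chernoff}(ii) and a union bound, with positive probability all of them stay below $\theta^{1/2}q$, and then the process does not abort.
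\end{proof}

\section{Constructing the absorbers}\label{sec:absorbers}

Fix an integer $\ell\ge2w$, whose value is chosen in Section~\ref{sec:merging}. For $j\in[r]$, a \defn{$j$-tile} is a cyclic word of length $\ell$ or $\ell+1$ with deficiency at most $r-j$. Note that every $j$-tile is a $1$-tile. We call $D\in\Pi$ \defn{decomposable} if $D=\pat{\cT}$ for some finite collection $\cT$ of $1$-tiles. This section is devoted to the following statement.

\begin{prop}\label{prop:absorber}
For every set $e$ of $j\in[r]$ letters, there is a $j$-family $\cA$ with no member contained in $e$ such that both $\pat{\cA}$ and $\pat{\cA}+\pat{e}$ are decomposable.
\end{prop}

\subsection{Integer solutions}

Let $\Lambda\subseteq\Pi$ be the subgroup generated by the elements $\pat{C}$ for all cyclic words $C$. Let $\Lambda_\ell$ be the subgroup generated by those for which $C$ has length $\ell$.

\begin{lemma}\label{lem:lattice}
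\begin{enumerate}[label=\upshape{(\roman*)}]
\item For every non-empty set $e$ of at most $r$ letters, $\pat{e}\in\Lambda$.
\item For every $D\in\Lambda$, there is an integer $m\ge0$ such that $D+\pat{Z_1}+\dots+\pat{Z_m}\in\Lambda_\ell$ for all cyclic words $Z_1,\dots,Z_m$ of length $\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a letter $*$, and let $P_*$ be the sum of all patterns with support $\{*\}$. The constant cyclic words of lengths $\ell$ and $\ell+1$ show that $\ell P_*\in\Lambda_\ell$ and $P_*\in\Lambda$.

We allow the entries of cyclic words and patterns to be integer combinations of letters, and expand them multilinearly. For a letter $a$, put $\bar a:=a-*$. Consider a map $y$ from a set $J$ to the letters, where $0\in J\subseteq\{0,\dots,w-1\}$. For each shape $I$ and each integer $t$ with $t+J\subseteq I$, take the pattern on $I$ which has entry $\overline{y(i)}$ at $t+i$ for $i\in J$, and entry $*$ elsewhere. Let $g(y)\in\Pi$ be the sum of these patterns.

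Now let $C$ be a cyclic word all of whose entries are $*$ or barred letters, with at least one barred entry. A close $r$-set of positions contributes $0$ to $\pat{C}$ if it misses a barred entry, because the two terms of that entry cancel. So $\pat{C}=0$ if the barred positions are not close. Otherwise, $\pat{C}=g(y)$, where $y$ records the barred entries. This holds whatever the length of $C$ is, and taking length $\ell$ shows that every $g(y)$ lies in $\Lambda_\ell$.

Substituting $a=*+\bar a$ in each position of an arbitrary cyclic word $C$ of length $n$, we conclude that $\pat{C}\equiv nP_*$ modulo $\Lambda_\ell$. Thus every $D\in\Lambda$ is congruent to a multiple of $P_*$, while $\pat{Z_i}\equiv P_*$ and $\ell P_*\equiv0$. This proves~(ii).

For~(i), note that $\pat{e}$ is the sum of all surjections $I\to e$ over all shapes $I$, and make the same substitution. Let $n(y)$ be the number of ways to extend a map $y$ from a subset of $I$ to a surjection $I\to e$. This number depends only on the sizes of the domain and the image of $y$, and not on $I$ or on the location of the domain in $I$. Hence $\pat{e}=n(\emptyset)P_*+\sum_yn(y)g(y)\in\Lambda$, where the sum is over all $y\colon J\to e$ as above with $|J|\le r$.
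\end{proof}

The cyclic words in this proof repeat letters many times. The next lemma shows that no more repetition is needed than the target already has.

\begin{lemma}\label{lem:retract}
If $D\in\Lambda_\ell$ involves only patterns of rank at least $j$, then $D$ is an integer combination of elements $\pat{T}$, where each $T$ is a $j$-tile of length $\ell$.
\end{lemma}

\begin{proof}
A \defn{partial word} is a map $y$ from a set $J\subseteq\bZ_\ell$ to the letters. Call it \defn{good} if its deficiency is at most $r-j$. We assign to each partial word $y$ an integer combination $\tau(y)$ of good partial words with the same domain, such that
\begin{enumerate}[label=(\alph*)]
\item $\tau(y)=y$ if $y$ is good;
\item $\tau(y)|_{J'}=\tau(y|_{J'})$ for all $J'\subseteq J$, where restriction is extended linearly;
\item on partial words with close domain, $\tau$ commutes with the rotations of $\bZ_\ell$.
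\end{enumerate}
We use recursion on $|J|$. For good $y$, we follow~(a), and (b) holds since restrictions of $y$ are good. If $y$ is not good, choose an injection $z$ from $J$ to the letters not occurring in any $\tau(y|_{J'})$ with $J'\subsetneq J$, and set
\[\tau(y):=-\sum_{J'\subsetneq J}(-1)^{|J\setminus J'|}\;\tau(y|_{J'})\cup z|_{J\setminus J'}.\]
All partial words on the right are good. When we restrict to $J\setminus\{t\}$ for some $t\in J$, the terms of $J'$ and $J'\cup\{t\}$ cancel for every $J'\subsetneq J\setminus\{t\}$, by (b) for smaller domains. Only $\tau(y|_{J\setminus\{t\}})$ remains, and (b) follows. No non-zero rotation preserves a non-empty close set. So we obtain~(c) by choosing $z$ for one partial word in each rotation class and rotating this choice.

Viewing shapes as subsets of $\bZ_\ell$, we get a homomorphism $\tau\colon\Pi\to\Pi$. It fixes $D$ by~(a). By (b) and~(c), it maps $\pat{C}$ to $\pat{\tau(C)}$ for every cyclic word $C$ of length $\ell$. Applying it to a representation of $D$ as an element of $\Lambda_\ell$ proves the lemma.
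\end{proof}

\subsection{Removing multiplicities}

Fix $j\in[r]$. In this subsection and the next, \defn{tile} means $j$-tile. All patterns of a tile have rank at least $j$. A \defn{face} of a tile is the support of one of its patterns of rank exactly $j$. We record two properties of a tile $T$.
\begin{enumerate}[label=\textbf{T\arabic*}]
\item\label{T1} No pattern occurs twice in $T$.
\item\label{T2} If a pattern $x$ of rank $j$ occurs in $T$, then the letters in all other positions are distinct and lie outside $V(x)$.
\end{enumerate}
For~\ref{T1}, suppose that a pattern occurs on both $P$ and $P+d$ with $d\ne0$. Being close, $P$ contains no coset of a non-trivial subgroup. Hence the pairs $\{t,t+d\}$ with $t\in P$ form a forest with $r$ edges. As $T$ is constant on its components, $T$ has deficiency at least $r$, a contradiction. Property~\ref{T2} holds because $x$ already has deficiency $r-j$. It implies that each face is the support of only one pattern of $T$. It also implies that two tiles of the same length which contain $x$ differ only by a rotation and a renaming of the letters outside $V(x)$.

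\begin{defin}[Exchange]
Let $T$ be a tile. Choose a finite field $\bF$ with distinct elements $\alpha_a$ for $a\in V(T)$. Introduce new letters $(a,c)$ for $a\in V(T)$ and $c\in\bF\setminus\{0\}$, and put $(a,0):=a$. For $h\in\bF[X]$, let $T_h$ be obtained from $T$ by replacing each letter $a$ with $(a,h(\alpha_a))$. The \defn{exchange} of $T$ is the pair
\[\cS_0:=\{T_h:\deg h<j\},\qquad\cS_1:=\{T_h: h\text{ is monic of degree }j\}.\]
\end{defin}

Here the zero polynomial is included in $\cS_0$, so $T\in\cS_0$. A \defn{lift} of a face $f$ of $T$ is a set $\{(a,c_a):a\in f\}$. By interpolation, each lift is a face of exactly one tile of $\cS_0$ and of exactly one tile of $\cS_1$, and it supports the same pattern in both. Therefore
\begin{equation}\label{eq:exchange}
\pat{\cS_0}_j=\pat{\cS_1}_j.
\end{equation}
Moreover, any two tiles of $\cS_0\cup\cS_1$ share at most $j$ letters.

Let $(\cP,\cN)$ be a pair of multisets of tiles. To \defn{split} $T\in\cP$ means to replace $T$ by $\cS_1$ in $\cP$ and to add $\cS_0\setminus\{T\}$ to $\cN$. Splitting $T\in\cN$ is defined symmetrically. By~\eqref{eq:exchange}, splitting preserves $\pat{\cP}_j-\pat{\cN}_j$.

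Let $R$ be a finite set of letters. A multiset of tiles is \defn{$R$-simple} if no two of its tiles have a common face and no face is contained in $R$. It is \defn{$R$-separated} if any two of its tiles share at most $j$ letters and each has at most $j$ letters in $R$.

\begin{lemma}\label{lem:cancel}
Let $D\in\Lambda$ be a non-negative combination of patterns of rank at least $j$ with supports in $R$. Then there are $R$-separated sets $\cP$ and $\cN$ of tiles such that $\cN$ is $R$-simple and $\pat{\cP}_j=D_j+\pat{\cN}_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lattice}(ii), there are rainbow cyclic words $Z_1,\dots,Z_m$ of length $\ell+1$ on disjoint sets of new letters such that $D':=D+\sum_i\pat{Z_i}\in\Lambda_\ell$. By Lemma~\ref{lem:retract}, we have $D'=\pat{\cP}-\pat{\cN}$ for multisets $\cP,\cN$ of tiles of length $\ell$. Let $R'$ consist of $R$ and all letters used so far.

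Split every tile of $\cP$ and $\cN$ once. Now each tile has at most $j$ letters in $R'$. Call a tile \defn{old} if it has a face contained in $R'$. This face is unique, and an old tile belongs to the set $\cS_1$ of its exchange. We also have the following property.
\begin{equation}\label{eq:invariant}
\text{Every set not contained in $R'$ is a face of at most one tile of $\cN$.}
\end{equation}
Since $D'$ is non-negative, we can assign to the old tiles $T^-\in\cN$ distinct old tiles $T^+\in\cP$, such that $T^-$ and $T^+$ have the same pattern $x$ on their faces in $R'$. The tiles $T^-$ and $T^+$ come from different exchanges, so they share only the letters of $V(x)$.

We eliminate these pairs one at a time. Let $T^0$ be obtained from $T^+$ by replacing the letters outside $V(x)$ with new ones. Take exchanges $(\cS_0^+,\cS_1^+)$ of $T^+$ and $(\cS_0^-,\cS_1^-)$ of $T^-$. In each of them, the polynomial $\prod_{a\in V(x)}(X-\alpha_a)$ gives a tile which keeps the letters of $V(x)$ and replaces all others. By~\ref{T2}, we may name the new letters so that this tile is $T^0$ in both exchanges, and so that the two exchanges share only the letters of $T^0$. Delete $T^+$ from $\cP$ and $T^-$ from $\cN$. Then add
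\[(\cS_1^+\setminus\{T^0\})\cup(\cS_0^-\setminus\{T^-\})\text{ to }\cP\qquad\text{and}\qquad(\cS_0^+\setminus\{T^+\})\cup(\cS_1^-\setminus\{T^0\})\text{ to }\cN.\]
By~\eqref{eq:exchange}, this preserves $\pat{\cP}_j-\pat{\cN}_j$.

Consider the faces added to $\cN$. Those of $\cS_0^+\setminus\{T^+\}$ are distinct, and each contains a letter created in this step. Those of $\cS_1^-\setminus\{T^0\}$ are distinct as well. Each of them either contains a letter created in this step or is a face of $T^-$ other than $V(x)$. None of them lies inside $V(T^0)$, so none is a face of a tile in $\cS_0^+$. Thus~\eqref{eq:invariant} is preserved, and no face inside $R'$ is added to $\cN$.

Once all pairs have been eliminated, $\cN$ is $R'$-simple. Add $Z_1,\dots,Z_m$ to $\cN$. Their letters lie in $R'\setminus R$, so $\cN$ is now $R$-simple, and $\pat{\cP}_j-\pat{\cN}_j=D_j$. Finally, split every tile once more. This keeps $\cN$ $R$-simple. Afterwards, every tile has at most $j$ letters which were not created in its own exchange, and two tiles of the same exchange share at most $j$ letters. Hence $\cP$ and $\cN$ are $R$-separated.
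\end{proof}

\subsection{Completing the supports}

A tile contains only one of the patterns supported on each of its faces. We next supply all the others.

\begin{lemma}\label{lem:block}
For every tile $T$, there are a set $\cB\ni T$ of tiles of the same length and a $j$-graph $\cG$ such that $\pat{\cB}_j=\pat{\cG}$, any two tiles of $\cB$ share at most $j$ letters, and the members of $\cG$ inside $V(T)$ are exactly the faces of $T$.
\end{lemma}

\begin{proof}
If $T$ has no face, take $\cB=\{T\}$ and $\cG=\emptyset$. Otherwise, let $m$ be the length of $T$ and put $U:=V(T)$, so that $|U|=m-r+j$. Fix a linear order on $U$. Let $\cD$ be the set of $j$-subsets of $U$, and let $\cT$ be the set of all surjections $\bZ_m\to U$. These are tiles, and each pattern of rank $j$ with support in $U$ occurs in exactly $\mu:=m\,(m-r)!$ of them. For each such pattern, number these tiles $1,\dots,\mu$. For $T'\in\cT$ and $f\in\cD$, let $\lambda(T',f)$ be the number which $T'$ receives from its pattern with support $f$. If $f$ is not a face of $T'$, put $\lambda(T',f):=0$.

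Put $n:=j|\cD|-1$. We claim that, over every sufficiently large prime field $\bF$, there are linear forms $\phi_{a,f}$ on $\bF^n$, for $a\in U$ and $f\in\cD$, such that
\begin{enumerate}[label=(\alph*)]
\item $\sum_{a\in f}\phi_{a,f}=0$ for every $f\in\cD$;
\item for every $g\in\cD$, the $n+1$ forms $\phi_{a,f}$ with $a\in g$ and $f\in\cD$ span the dual space.
\end{enumerate}
Indeed, over $\mathbb Q$ the solutions of~(a) form a vector space. For fixed $g$, the forms in~(b) can be prescribed arbitrarily subject to the single equation for $f=g$. This is because each other equation contains a form $\phi_{a,f}$ with $a\notin g$, and different equations involve different forms. So, for each $g$, condition~(b) fails only on a proper algebraic subset. Finitely many such subsets cannot cover a rational vector space. Clearing denominators and reducing modulo a large prime proves the claim.

Take $\bF$ so large that $|\bF|>\mu$ and that we can choose distinct elements $\alpha_a$ for $a\in U$ and distinct elements $c(T')$ for $T'\in\cT$. We use the letters $U\times\bF^{\cD}\times\bF$. In this proof, a \defn{lift} of $g\in\cD$ is a set $\{(a,v_a,c_a):a\in g\}$, and its \defn{label} is $\sum_{a\in g}v_a(g)$. Let $\cG$ consist of all lifts with label in $\{1,\dots,\mu\}$.

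For $T'\in\cT$, $u\in\bF^n$ and a polynomial $h$ of degree less than $j$, let $T'_{u,h}$ be obtained from $T'$ by replacing each letter $a$ with
\[\Big(a,\ \big(\phi_{a,f}(u)+\lambda(T',f)\,\mathbf 1_{a=\min f}\big)_{f\in\cD},\ h(\alpha_a)+c(T')\,\alpha_a^{\,j}\Big).\]
Let $\cB$ be the set of these tiles. Fix $T'$ and $g$. By (a) and~(b), the map $u\mapsto(\phi_{a,f}(u))_{a\in g,f\in\cD}$ is a bijection onto the hyperplane $\sum_{a\in g}v_a(g)=0$. Together with interpolation in the last coordinate, this gives the following. A lift of $g$ lies in $V(T'_{u,h})$ for exactly one pair $(u,h)$ if its label is $\lambda(T',g)$, and for no pair otherwise.

In particular, a $j$-set of letters of a tile in $\cB$ belongs to $\cG$ if and only if it is a face of that tile. Next, consider a pattern whose support is a lift of $g$ with label $\lambda\in\{1,\dots,\mu\}$. It projects to a pattern $x$ with support $g$. Exactly one $T'\in\cT$ contains $x$ and has $\lambda(T',g)=\lambda$, so our pattern occurs in exactly one tile of $\cB$. Hence $\pat{\cB}_j=\pat{\cG}$.

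Two tiles arising from the same $T'$ share fewer than $j$ letters. Two tiles arising from different members of $\cT$ share at most $j$ letters, since their last coordinates are given by different polynomials of degree at most $j$. It remains to rename the letters so that $T_{0,0}$ becomes $T$.
\end{proof}

By Lemma~\ref{lem:lattice}(i), Proposition~\ref{prop:absorber} is the case $D=\pat{e}$ and $R=e$ of the next lemma.

\begin{lemma}\label{lem:induction}
Let $j\in[r+1]$ and let $R$ be a finite set of letters. Let $D\in\Lambda$ be a sum of distinct patterns of rank at least $j$ with supports in $R$. Then there is a $j$-family $\cA$ with no member contained in $R$ such that $\pat{\cA}$ and $\pat{\cA}+D$ are decomposable.
\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=r+1$, we have $D=0$ and take $\cA=\emptyset$. Let $j\le r$, and take $\cP,\cN$ from Lemma~\ref{lem:cancel}. For each $T\in\cN$, take $\cB_T$ and $\cG_T$ from Lemma~\ref{lem:block}, with all letters outside $V(T)$ new. Since $\cN$ is $R$-simple, the $j$-graphs $\cG_T$ are pairwise disjoint, and their union $\cA_0$ has no member inside $R$. Put
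\[\cN':=\bigcup_{T\in\cN}\cB_T,\qquad\cP':=\cP\cup\bigcup_{T\in\cN}(\cB_T\setminus\{T\}).\]
Both sets are $R$-separated, because a tile of $\cB_T\setminus\{T\}$ has at most $j$ letters in $V(T)$ and its other letters occur only in $\cB_T$. We have
\[\pat{\cN'}=\pat{\cA_0}+E^-,\qquad\pat{\cP'}=\pat{\cA_0}+D_j+E^+,\]
where $E^-$ and $E^+$ consist of patterns of rank greater than $j$. By~\ref{T1} and separation, each of $E^-$ and $E^+$ is a sum of distinct patterns whose supports are not contained in $R$. Let $\cA_1$ be the family of all these supports, and define
\begin{align*}
D^-&:=\pat{\cA_0}+\pat{\cA_1}-\pat{\cN'}=\pat{\cA_1}-E^-,\\
D^+&:=\pat{\cA_0}+\pat{\cA_1}+D-\pat{\cP'}=(\pat{\cA_1}-E^+)+(D-D_j).
\end{align*}
Both lie in $\Lambda$ by Lemma~\ref{lem:lattice}(i), and both are sums of distinct patterns of rank at least $j+1$. Apply the induction hypothesis to $D^-$ and then to $D^+$, each time with the set of all letters used so far (including $R$) in place of $R$. This gives $(j+1)$-families $\cA^-$ and $\cA^+$. The union $\cA:=\cA_0\cup\cA_1\cup\cA^-\cup\cA^+$ is disjoint and has no member inside $R$. Finally,
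\begin{align*}
\pat{\cA}&=\pat{\cN'}+\big(\pat{\cA^-}+D^-\big)+\pat{\cA^+},\\
\pat{\cA}+D&=\pat{\cP'}+\big(\pat{\cA^+}+D^+\big)+\pat{\cA^-}
\end{align*}
are sums of decomposable elements.
\end{proof}

\section{Merging cycles}\label{sec:merging}

We now turn to the operation which changes the number of cyclic words in a collection without changing its patterns.

\begin{defin}[Cables]
Let $\Gamma$ be an interval of integers or a group $\bZ_m$, and let $\Omega$ and $Q$ be finite sets. A \defn{cable} on $\Gamma$ is a sequence of maps $y_t\colon\Omega\to Q$, for $t\in\Gamma$, such that $(y_t)_{t\in P}\colon\Omega\to Q^P$ is a bijection for every close $r$-set $P\subseteq\Gamma$. Given a rainbow word or cyclic word $(a_t)_{t\in\Gamma}$, the \defn{strand} of $\omega\in\Omega$ over it has the letter $(a_t,y_t(\omega))$ in position $t$.
\end{defin}

The strands together contain every pattern that projects to a pattern of $(a_t)$ exactly once, and no other pattern. So the sum of their patterns depends only on $(a_t)$ and $Q$, and not on the cable.

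Fix a prime $p>4^w$, and let $W$ be the space of polynomials over $\bF_p$ of degree less than $r$. A sequence $(\alpha_t)_{t\in\Gamma}$ in $\bF_p$ is \defn{admissible} if its terms are distinct on every close set. Such a sequence can be chosen greedily for any $\Gamma$. For each $k\ge1$, it defines a \defn{standard cable} with $\Omega=W^k$ and $Q=\bF_p^k$, namely
\[Y_t(f_1,\dots,f_k):=(f_1(\alpha_t),\dots,f_k(\alpha_t)).\]
We say that a permutation $\pi$ of $W^k$ is \defn{realisable in length $n$}, where $n\ge w$, if for every admissible sequence on $[n]$ there is a cable $(y_t)$ on $[n]$ with $y_t=Y_t$ for $t\le w$ and $y_t=Y_t\circ\pi$ for $t>n-w$.

\begin{lemma}\label{lem:reroute}
There is an integer $s\ge3w$ such that every permutation of $W^2$ is realisable in length $s$. Moreover, for every $k\ge1$, some permutation of $W^{2k}$ consisting of a single cycle is realisable in length $s$.
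\end{lemma}

\begin{proof}
Suppose that $\pi$ and $\pi'$ are realisable in lengths $n$ and $n'$. On $[n+n'-w]$, use a cable for $\pi$ on the first $n$ positions, and use $y'_t\circ\pi$ on the last $n'$ positions, where $(y'_t)$ is a cable for $\pi'$. The two agree on their $w$ common positions, and every close set lies in one of the two parts. So $\pi'\circ\pi$ is realisable in length $n+n'-w$. The identity is realisable in every length. Hence the permutations of $W^2$ which are realisable in some length form a group $G$, and they are all realisable in a common length $s\ge3w$.

Next, every affine bijection $\sigma$ of $W$ is realisable in length $3w$. The maps $y_t$ on the first and last $w$ positions are prescribed. We choose linear forms $y_t$ on the $w$ middle positions one at a time. We maintain that, on any close set of at most $r$ positions where the maps are already defined, their linear parts are independent. This holds initially. Each choice has to avoid at most $2^{2w-2}<p$ proper subspaces of the dual of $W$, which is possible.

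Fix $f_0\in W$, and consider the permutation of $W^2$ which maps $(f_0,g)$ to $(f_0,\sigma(g))$ and fixes all other points. It belongs to $G$. Indeed, use the standard cable in the first coordinate. In the second, use the cable for $\sigma$ if $f=f_0$ and the standard cable otherwise. The values on a close $r$-set determine first $f$ and then $g$, so this is a cable. The same holds with the two coordinates interchanged.

Thus $G$ contains the translations of any single row and of any single column of $W\times W$. The supports of a row translation and a column translation meet in one point, so their commutator is a $3$-cycle. In this way, we obtain a $3$-cycle on $\{(f,g),(f',g),(f,g')\}$ whenever $f'\ne f$ and $g'\ne g$. These triples form a connected hypergraph on $W^2$, so the $3$-cycles generate the alternating group. Now let $\sigma$ multiply the constant coefficient by a primitive root modulo $p$. Its non-trivial cycles are $p^{r-1}$ cycles of length $p-1$, so it is odd. Applying it to one row shows that $G$ is the full symmetric group.

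For the second statement, identify $W^2$ with $\bZ_N$, where $N=p^{2r}$, and let $(y_t)$ be a cable of length $s$ realising $\omega\mapsto\omega+1$. For $(\omega_1,\dots,\omega_k)\in\bZ_N^k$, use $y_t(\omega_i)$ in coordinate $i$ if $\omega_1=\dots=\omega_{i-1}=-1$, and use $Y_t(\omega_i)$ otherwise. The values on a close $r$-set determine $\omega_1,\dots,\omega_k$ successively, so this is a cable. It realises the addition of $1$ with carries, which is a single cycle on $\bZ_N^k$.
\end{proof}

We fix this value of $s$ and set $\ell:=(r+1)s$. A \defn{segment} is a rainbow word of length $s$.

Suppose that the strands of a standard cable over a segment occur, at pairwise disjoint positions, as subwords in a collection of cyclic words. Let $\pi$ be realisable in length $s$. To \defn{reroute by $\pi$}, we cut out these strands and insert the strands of a cable realising $\pi$. The new strand $\omega$ is attached to what preceded the old strand $\omega$ and to what followed the old strand $\pi(\omega)$. It begins with the same $w$ letters as the former and ends with the same $w$ letters as the latter. Hence the patterns which do not lie inside a single strand are unchanged, and so is the sum of those which do. Therefore \emph{rerouting preserves the sum of all patterns in the collection}. If $\pi$ transposes two strands which lie in different cyclic words, then these two words are merged, and every other word remains a single cyclic word.

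\begin{lemma}\label{lem:connector}
Let $u_1,\dots,u_N$ be segments, where $N\ge0$, and let $R:=\bigcup_iV(u_i)$. There are an $r$-graph $\cH$, whose number of letters is bounded in terms of $N$, and segments $v,v'$ with no letter in $R$, such that the following hold.
\begin{enumerate}[label=\upshape{\textbf{C\arabic*}}]
\item\label{C1} No member of $\cH$ is contained in $R$. If $f\in\cH$ meets $R$, then $f\cap R\subseteq V(u_i)$ for some $i$.
\item\label{C2} Let $S\subseteq[N]$, and for $i\in S$ let $C_i$ be a cyclic word consisting of $u_i$ followed by a word $z_i$. Then there is a cyclic word $C$ with $\pat{C}=\pat{\cH}+\sum_{i\in S}\pat{C_i}$ which contains $v$, $v'$ and all $z_i$ with $i\in S$ as subwords, at pairwise disjoint positions.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $\cH$ in three steps.

\medskip\noindent
\textbf{Step 1: one switch.} Take a segment $u$ on new letters and a standard cable over it with $\Omega=W^2$. Identify each letter $(a,0)$ with $a$, so that the strand of $0$ is $u$. Extend the strand of each $\omega\ne0$ by $\ell-s$ new letters to a rainbow cyclic word $H_\omega$. These words are $r$-tiles. They form a $V(u)$-simple set, since two strands never agree on a close $r$-set. Apply Lemma~\ref{lem:block} with $j=r$ to each of them, using new letters. We obtain an $r$-graph $\cG$ with no member inside $V(u)$, and rainbow cyclic words $T_1,\dots,T_b$ of length $\ell$, including all $H_\omega$, with $\sum_i\pat{T_i}=\pat{\cG}$.

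As $\ell\ge3s$, we can choose three disjoint segments $A_i,B_i,E_i$ in each $T_i$. If $T_i=H_\omega$, we let $A_i$ be the strand of $\omega$. We assume that $T_1$ is one of the words $H_\omega$.

\medskip\noindent
\textbf{Step 2: a hub.} Let $Q:=\bF_p^{2k}$, where $k$ is chosen so that $|Q|\ge(N+2)b+2$. Replace each letter $a$ from Step~1 by the letters $(a,x)$ with $x\in Q$. Let $\cG^*$ consist of all $r$-sets which project onto a member of $\cG$. For a word $A$ and $x\in Q$, let $A^x$ be obtained by replacing each letter $a$ with $(a,x)$.

For each $i\in[b]$, take the strands of a standard cable over $T_i$ with $\Omega=W^{2k}$. Reroute their parts over $B_i$ by the single cycle from Lemma~\ref{lem:reroute}. This merges them into one cyclic word $T_i^*$, and $\sum_i\pat{T_i^*}=\pat{\cG^*}$. Considering the strands of constant polynomials, we see that $T_i^*$ contains all $A_i^x$ and $E_i^x$ with $x\in Q$, at pairwise disjoint positions. We call this structure a \defn{hub}, and we call the segments $u^x$ its \defn{ports}. No member of $\cG^*$ consists only of letters of ports.

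For each $x$, the port $u^x$ and the words $A_i^x$ for which $T_i$ is some $H_\omega$ are the strands of a renamed copy of the cable from Step~1. Suppose that $u^x$ occurs elsewhere in a collection of cyclic words containing these $A_i^x$, and that it lies in a different cyclic word from $A_1^x$. Rerouting by a transposition then merges the two words. We call this \defn{using} the port. It alters only the occurrences of $u^x$ and of these $A_i^x$.

\medskip\noindent
\textbf{Step 3: joining hubs.} Take $N+3$ hubs on disjoint sets of new letters, numbered $1,\dots,N+3$. Consider the digraph on the hubs with the arcs
\[N+1\to N+2,\qquad N+2\to N+3,\qquad N+3\to N+1,\qquad N+1\to h\quad(h\in[N]).\]
For each arc $h\to h'$ and each $i\in[b]$, identify a port of hub $h$, letter by letter, with a segment $E_i^x$ of hub $h'$. For each $h\in[N]$, identify a port of hub $h$ with $u_h$. Finally, let $v$ and $v'$ be two segments of the form $E_1^x$ in hub $N+2$. Within each hub, we use a different $x\in Q$ for each of these purposes, which is possible by the choice of $k$.

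The letters of each hub remain distinct. For any two hubs, all their common letters belong to ports of one of them. Hence the $N+3$ copies of $\cG^*$ are pairwise disjoint. Let $\cH$ be their union. Only the hubs $h\in[N]$ meet $R$, and hub $h$ meets it exactly in its port $u_h$. This gives~\ref{C1}.

For~\ref{C2}, form a graph whose vertices are the words $T_i^*$ of all hubs and the words $C_i$ with $i\in S$. For each port identified with a segment of one of these words, join that word to the word $T_1^*$ of the hub which owns the port. Every hub is the head of an arc, and every hub can be reached from hub $N+1$, so this graph is connected. Use the ports corresponding to the edges of a spanning tree, one after another. Different ports alter disjoint sets of positions, and each use merges two different cyclic words. We end with a single cyclic word $C$, in which $v$, $v'$ and the words $z_i$ have not been altered.
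\end{proof}

We now collect the two gadgets in the form in which they are applied.

\begin{defin}[Links, connectors and absorbers]
A \defn{link} is a family together with two segments, its \defn{handles}, which occur at disjoint positions in some tour of the family. A \defn{connector} for two segments $u_1,u_2$ is an $r$-graph $\cH$ as in Lemma~\ref{lem:connector} with $N=2$. An \defn{absorber} for a $j$-set $e$ is a $j$-family $\cA$ with no member inside $e$, such that $\cA$ and $\cA\cup\{e\}$ are links with the same handles, and these handles have no letter in $e$.
\end{defin}

\begin{cor}\label{cor:gadgets}
\begin{enumerate}[label=\upshape{(\roman*)}]
\item Every set of $j\in[r]$ letters has an absorber.
\item Let $\cL_1,\dots,\cL_N$ be links, where $\cL_i$ has handles $v_i,v_i'$. For $i<N$, let $\cH_i$ be a connector for $v_i',v_{i+1}$. If all these families are pairwise disjoint, then their union is a link with handles $v_1,v_N'$.
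\end{enumerate}
\end{cor}

\begin{proof}
For~(i), let $e$ be the set and take $\cA$ from Proposition~\ref{prop:absorber}. Fix decompositions of $\pat{\cA}$ and of $\pat{\cA}+\pat{e}$ into $1$-tiles. A $1$-tile has deficiency less than $r$ and contains $r$ disjoint subwords of length $s$, so one of these is a segment. Choose a segment in each tile of both decompositions, and apply Lemma~\ref{lem:connector} to all these segments, with all other letters of $\cH$ new. By~\ref{C1}, every member of $\cH$ contains a new letter. Applying~\ref{C2} once to each decomposition shows that $\cA\cup\cH$ is an absorber with handles $v,v'$.

For~(ii), it suffices by induction to treat $N=2$. The two tours can be written as $v_1'z_1$ and $v_2z_2$, where $v_1$ is a subword of $z_1$ and $v_2'$ is a subword of $z_2$. Now apply~\ref{C2}.
\end{proof}

\section{Covering all patterns}\label{sec:covering}

Fix one absorber for each $j\in[r]$. Let $K$ bound the number of letters, including those of the roots, in each of these absorbers and in every connector. We regard an absorber for $e\subseteq[q]$ as rooted at $e$, and a connector for $u_1,u_2$ as rooted at $V(u_1)\cup V(u_2)$. Their copies are again absorbers and connectors. To apply Lemma~\ref{lem:greedy}, we use the following two facts, in which $\theta\ge1/q$.
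\begin{enumerate}[label=\textbf{S\arabic*}]
\item\label{S1} If $\cF$ is a $j$-graph on $[q]$ with $\Delta(\cF)\le\theta q$, then the absorbers for its members form a $2^K\theta$-spread sequence.
\item\label{S2} Given a list of links on $[q]$ such that each $(r-1)$-set lies in at most $\theta q$ of their handles, the connectors between consecutive links form a $2^K\theta$-spread sequence.
\end{enumerate}
To see~\ref{S1}, suppose that a member of the absorber for $e$ meets $e$ in $S$ and has $m$ free letters. Then $m\ge\max\{1,j-|S|\}$, so at most $\theta q^m$ sets $e\in\cF$ contain $S$. For~\ref{S2}, suppose that a member of a connector meets its roots in $S$. It has $r-|S|\ge1$ free letters, and by~\ref{C1} the set $S$ lies in one of the two handles. Each handle belongs to at most one connector, and at most $\theta q^{r-|S|}$ handles contain $S$.

The next proposition covers all sets of one size while using few larger sets.

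\begin{prop}\label{prop:level}
Let $j\in[r]$ and $1/q\ll\rho\ll\eta,1/K$. Let $\cL$ be a link on $[q]$ with $\Delta(\cL_{\ge j})\le\rho q$. Then there is a link $\cL'\supseteq\cL$ on $[q]$ which contains every $j$-subset of $[q]$, such that $\cL'\setminus\cL$ is a $j$-family and $\Delta(\cL'_{\ge j+1})\le\eta q$.
\end{prop}

\begin{proof}
Set $c:=\rho^{2^K}/8$, $\gamma:=\rho^{1/5}$ and $\beta:=\gamma^{1/2}$. Choose an integer $L$ with $1/q\ll1/L\ll c$. Let $\cG_0$ consist of all subsets of $[q]$ with size between $j$ and $r$ which are not in $\cL$.

\medskip\noindent
\textbf{Step 1: the reservoir.} Put each member of $\cG_0$ into $\cR$ independently with probability $\rho$. The family $\cG_0$ is $(1/2)$-rich. For a fixed set $Z$, each letter $x$ which witnesses this is also a witness for $\cR$ with probability at least $\rho^{2^K}$, independently for different $x$. By Lemma~\ref{lem:chernoff} and a union bound, we can fix $\cR$ so that it is $2c$-rich and $\Delta(\cR)\le3\rho q$.

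\medskip\noindent
\textbf{Step 2: the absorbing link.} The family $\cG_0\setminus\cR$ is $(1/2)$-rich. By~\ref{S1} and Lemma~\ref{lem:greedy} with $\theta_1:=3\cdot2^K\rho$, it contains disjoint absorbers for all $j$-sets in $\cR$. Their handles consist of images of free letters, so each $(r-1)$-set lies in at most $2\theta_1^{1/2}q$ handles. The rest of $\cG_0\setminus\cR$ is still $(1/2)$-rich. By~\ref{S2} and Lemma~\ref{lem:greedy} with $\theta_2:=2^{K+1}\theta_1^{1/2}$, it contains disjoint connectors between consecutive absorbers.

Let $\cA^*$ be the union of these absorbers and connectors. By Corollary~\ref{cor:gadgets}(ii),
\begin{equation}\label{eq:absorbing}
\text{$\cA^*\cup\cR'$ is a link for every $j$-graph $\cR'\subseteq\cR$, with handles not depending on $\cR'$.}
\end{equation}
Put $\cG:=\cG_0\setminus(\cR\cup\cA^*)$. We have
\begin{equation}\label{eq:missing}
\Delta(\cL_{\ge j}\cup\cR\cup\cA^*)\le(4\rho+\theta_1^{1/2}+\theta_2^{1/2})q\le\gamma q.
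\end{equation}

\medskip\noindent
\textbf{Step 3: the nibble.} Take $j$-sets $e_1,\dots,e_L$ with absorbers for them, on $L$ disjoint sets of letters. Join consecutive absorbers by connectors whose free letters are new. Let $F$ be the union of all these families together with $e_1,\dots,e_L$, and call $e_1,\dots,e_L$ \defn{optional}. By Corollary~\ref{cor:gadgets}(ii), deleting any set of optional members from $F$ leaves a link, always with the same two handles. Let $n:=|V(F)|$, and let $a$ be the number of $j$-sets in $F$, so that $L\le a\le2^{K+1}L$. Let $\Phi$ be the set of injections $V(F)\to[q]$ which map every member of $F$ to a member of $\cG$.

It matters in the next claim that the error $\beta$ does not grow with $L$.

\begin{cl}\label{cl:count}
We have $|\Phi|\ge(q/2)^n$. If $f\subseteq V(F)$ has size at most $r$ and $\iota\colon f\to[q]$ is injective, then at most $(1+\beta)|\Phi|q^{-|f|}$ maps in $\Phi$ extend $\iota$. If moreover $f$ is a $j$-set in $F$ and $\iota(f)\in\cG$, then at least $(1-\beta)|\Phi|q^{-j}$ maps in $\Phi$ extend $\iota$.
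\end{cl}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Call an injection from a subset of $V(F)$ to $[q]$ \defn{valid} if it maps all members of $F$ inside its domain to members of $\cG$. Each letter of $F$ belongs to one absorber (with its root) and at most two connectors, or to a single connector. So it lies in at most $3\cdot2^K$ members, which span at most $3K$ letters. By~\eqref{eq:missing}, every valid injection has at least $(1-\gamma')q$ valid extensions to any further letter, where $\gamma':=2^{K+2}\gamma$. This gives the first assertion.

Let $U$ be the set of letters outside $f$ which share a member of $F$ with a letter of $f$, so that $|U|\le3Kr$. Let $\Psi$ be the set of valid injections with domain $V(F)\setminus(f\cup U)$. Then
\begin{equation}\label{eq:Phi}
|\Psi|\,((1-\gamma')q)^{|f|+|U|}\le|\Phi|\le|\Psi|\,q^{|f|+|U|}.
\end{equation}
At most $|\Psi|q^{|U|}$ maps in $\Phi$ extend $\iota$, and the upper bound follows.

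Now let $f\in F$ be a $j$-set with $\iota(f)\in\cG$, and put $n':=n-j-|U|$. We have $|\Psi|\ge(q/2)^{n'}$, and only $O(q^{n'-1})$ maps $\psi\in\Psi$ use a letter of $\iota(f)$. For every other $\psi$, the map $\psi\cup\iota$ is valid. Indeed, a member of $F$ which meets $f$ and avoids $U$ is contained in $f$, and hence equals $f$. Extending these maps to $U$ gives at least $(1-o(1))|\Psi|((1-\gamma')q)^{|U|}$ maps in $\Phi$. The lower bound now follows from~\eqref{eq:Phi}.
\end{proof}

We use the optional members to make the degrees exactly equal; this takes the place of regularity boosting as in~\cite{GKLO23}. Put $M:=j!\,|\Phi|q^{-j}$ and $d:=\lfloor(a-L/2)M\rfloor$. Fix a $j$-set $e\in\cG$, and consider the pairs $(\phi,f)$ with $\phi\in\Phi$, $f\in F$ and $\phi(f)=e$. By Claim~\ref{cl:count}, there are at least $a(1-\beta)M$ such pairs, and at most $(a-L)(1+\beta)M$ of them have $f$ not optional. Since $\beta a\le L/2$, we can discard some pairs with $f$ optional so that exactly $d$ pairs remain. Do this for every $e$. Let $F_\phi$ consist of the sets $\phi(f)$ with $f\in F$ for which $(\phi,f)$ was not discarded. Each $F_\phi$ is a link contained in $\cG$.

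Define an $(|F|+1)$-uniform hypergraph $H$ with one edge for each $\phi\in\Phi$. This edge consists of the members of $F_\phi$ and the appropriate number of private dummy vertices. Every $j$-set of $\cG$ has degree $d=\Theta(q^{n-j})$ in $H$. Any $j+1$ given letters lie in the image of $O(q^{n-j-1})$ maps, so all other degrees and all codegrees are $O(d/q)$. Set $\delta:=1/(4n)$. Then $d^\delta\le q^{1/4}$, and $H$ satisfies the hypotheses of Theorem~\ref{thm:EGJ}.

Put $\kappa:=dq^{1/2}/|\Phi|$, and note that $\kappa\le1$ and $|\Phi|\le3dq^j/L$. We use the following weight functions.
\begin{itemize}
\item For each $(j-1)$-set $S$, the weight of $\phi$ is the number of $j$-sets in $F_\phi$ containing $S$. The total weight is $d$ times the number of $j$-sets in $\cG$ containing $S$, which is at least $dq/2$.
\item For each set $S$ with $j\le|S|\le r-1$, the weight of $\phi$ is $\kappa$ plus the number of members of $F_\phi$ containing $S$. The total weight is $dq^{1/2}+O(d)$.
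\item For each $(r-1)$-set $S$, the weight of $\phi$ is $\kappa$ plus the number of handles of $F_\phi$ containing $S$. By Claim~\ref{cl:count}, the total weight is at most $dq^{1/2}+4s^{r-1}|\Phi|q^{1-r}\le dq^{1/2}+12s^{r-1}dq/L$.
\end{itemize}
There are $O(q^{r-1})$ of these functions. Each is bounded by a constant and has total weight at least $dq^{1/2}$. So Theorem~\ref{thm:EGJ} yields pairwise disjoint links $F_\phi\subseteq\cG$ with the following properties.
\begin{enumerate}[label=\textbf{N\arabic*}]
\item\label{N1} The $j$-sets of $\cG$ which lie in none of these links form a $j$-graph $\cG'$ with $\Delta(\cG')=o(q)$.
\item\label{N2} The members of these links of size at least $j+1$ form a family with $\Delta=O(q^{1/2})$.
\item\label{N3} Each $(r-1)$-set lies in at most $L^{-1/2}q$ handles of these links.
\end{enumerate}

\medskip\noindent
\textbf{Step 4: covering the leftover and merging.} By~\ref{N1}, \ref{S1} and Lemma~\ref{lem:greedy} with $\theta=1/L$, the reservoir $\cR$ contains disjoint absorbers $\cA_e$ for all $e\in\cG'$. The part of $\cR$ which they do not use is $c$-rich. Now list the following pairwise disjoint links: $\cL$, $\cA^*$, the links from Step~3, and $\cA_e\cup\{e\}$ for all $e\in\cG'$. By~\ref{N3} and the last assertion of Lemma~\ref{lem:greedy}, each $(r-1)$-set lies in at most $4L^{-1/2}q$ of their handles. Since $1/L\ll c$, fact~\ref{S2} and Lemma~\ref{lem:greedy} give disjoint connectors between consecutive links inside the unused part of $\cR$.

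Let $\cR'$ consist of the $j$-sets of $\cR$ which are still unused. By~\eqref{eq:absorbing}, we may replace $\cA^*$ by $\cA^*\cup\cR'$ in the list without changing its handles. By Corollary~\ref{cor:gadgets}(ii), the union $\cL'$ of all the links and connectors is a link. It contains every $j$-subset of $[q]$, and $\cL'\setminus\cL\subseteq\cG_0$. Each larger member of $\cL'$ belongs to $\cL_{\ge j}\cup\cR\cup\cA^*$ or to a link from Step~3. Hence $\Delta(\cL'_{\ge j+1})\le\gamma q+O(q^{1/2})\le\eta q$, by~\eqref{eq:missing} and~\ref{N2}.
\end{proof}

Iterating the proposition gives a slightly more general form of our main result.

\begin{theorem}\label{thm:general}
Let $j\in[r]$. For every sufficiently large $q$, the family of all subsets of $[q]$ with size between $j$ and $r$ has a tour.
\end{theorem}

\begin{proof}
Choose $1/q\ll\rho_j\ll\rho_{j+1}\ll\dots\ll\rho_{r+1}=1/K$. Lemma~\ref{lem:connector} with $N=0$ gives an $r$-graph of bounded size which is a link. Let $\cL$ be a copy of it on $[q]$, so that $\Delta(\cL)\le\rho_jq$. For $i=j,\dots,r$ in turn, enlarge $\cL$ by applying Proposition~\ref{prop:level} with $i,\rho_i,\rho_{i+1}$ in the roles of $j,\rho,\eta$. The final link consists of exactly the subsets of $[q]$ with size between $j$ and $r$.
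\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general} with $j=1$, there is a cyclic word $C$ over $[q]$ which contains every pattern with letters in $[q]$ exactly once. For a fixed shape, each position of $C$ gives one pattern and there are $q^r$ patterns, so $C$ has length $q^r$. Thus $C$ is an $I$-cycle for every shape $I$. Every $r$-subset of $\{0,\dots,w-1\}$ is a translate of a shape, and translating $I$ does not affect the property of being an $I$-cycle.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that every fixed set of integers is $q$-valid for all but finitely many $q$. Problem~\ref{prob:CG} remains open for small alphabets, and for sets $I\subseteq\bZ_{q^r}$ which vary with $q$. In the latter case, obstructions persist for arbitrarily large $q$. For example, let $q\equiv2\pmod4$ and $N=q^5$, and consider $I=\{0,1,N/4,N/2,3N/4\}$. In an $I$-cycle, exactly $q$ values of $t$ would have a given letter in all four positions $t+iN/4$. These values come in groups of four, so $I$ is not $q$-valid. It would be interesting to know whether, for fixed $r$ and large $q$, every invalid $r$-subset of $\bZ_{q^r}$ contains a coset of a non-trivial subgroup.

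\medskip
Our proof gives a very poor bound on the alphabet size in Theorem~\ref{thm:main}. Some growth with $w$ is necessary: already for $r=2$, the windows give $w-2$ mutually orthogonal Latin squares of order $q$, which forces $q\ge w-1$ when $q\ge2$. We ask whether, for fixed $r$, it suffices that $q$ exceeds a polynomial in $w$.

\medskip
Finally, Theorem~\ref{thm:main} has a consequence in higher dimensions. The map $(x_1,\dots,x_k)\mapsto\sum_ix_im^{i-1}$ is injective on $\{0,\dots,m-1\}^k$. Composing it with the cycle for $w=m^k$ gives, for all large $q$, a colouring of $\bZ^k$ with a period lattice of index $q^r$, in which every $r$-subset of this box reads each word exactly once per period. This lattice has a very special form. We expect that such colourings also exist on every rectangular torus with $q^r$ cells whose sides are long enough. Our connectors rely on cutting a sequence at finitely many places, so this would require a different way of merging.

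\end{document}
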